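\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{rmk}[defi]{Remark}
\newtheorem{question}{Question}
\newcommand{\K}{\Bbbk}
\newcommand{\BN}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Coh}{\operatorname{Coh}}

\begin{document}

\title[Connected Hopf algebras of dimension $p^5$]{Connected Hopf algebras of dimension $p^5$ that are not group scheme-theoretical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of odd characteristic $p$, we construct for every $n\geq5$ a connected Hopf algebra of dimension $p^n$ that is not group scheme-theoretical. In particular, it cannot be obtained from a commutative or cocommutative Hopf algebra, or from an abelian extension, by twists, cocycle deformations and duality. The example of dimension $p^5$ is given by generators and relations. The construction attaches a Nichols algebra of dimension $p^{\dim A}$ to a graded Frobenius algebra $A$, and for $p\geq 5$ it also yields infinite families.
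\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\K$ is algebraically closed of characteristic $p>2$. Pointed Hopf algebras over $\K$ have been listed in a number of dimensions: $p^2$ by L.~Wang and X.~Wang \cite{W1,WW}, $p^3$ in the connected case by Nguyen, Wang and Wang \cite{NWW1,NWW2}, and $p^2q$ and square-free dimensions by Xiong \cite{X17,X26a}. See \cite{NW,NgW} for further results in dimension $p^n$, and \cite{X26b} for generation in degree one.

Such lists cannot continue indefinitely, since they include all finite $p$-groups and all restricted Lie algebras. The realistic aim in dimension $p^n$ is to reduce the classification to finite group schemes. There are good reasons to expect such a reduction. The graded Hopf algebra associated with a connected Hopf algebra is commutative. Moreover, in characteristic zero, Drinfeld, Gelaki, Nikshych and Ostrik \cite{DGNO} proved that every semisimple Hopf algebra of prime power dimension is group-theoretical. The corresponding notion in characteristic $p$ is that of a \emph{group scheme-theoretical} Hopf algebra, introduced by Gelaki \cite{G} and studied in \cite{GS}. This class contains the commutative and the cocommutative Hopf algebras and the abelian extensions \cite{Sch}. It is closed under duality, twists and cocycle deformations.

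\begin{question}
Is every pointed Hopf algebra of dimension $p^n$ over $\K$ group scheme-theoretical?
\end{question}

We show that the answer is negative for every odd $p$, already for connected Hopf algebras and with an exponent that does not depend on $p$.

\begin{thm}[Theorem \ref{thm:p5}]\label{thm:A}
Let $H$ be the algebra generated by $h,b,x,y,z$ with relations
\begin{gather*}
[h,b]=0,\quad [h,x]=x,\quad [h,y]=y,\quad [h,z]=z,\\
[b,x]=0,\quad [b,y]=x,\quad [b,z]=y,\\
[y,x]=0,\quad [z,x]=x^2,\quad [z,y]=xy,\\
h^p=h,\quad b^p=x^p=y^p=0,\quad z^p=-\tfrac12x^{p-2}y^2.
\end{gather*}
Then $H$ is a connected Hopf algebra of dimension $p^5$, with $h,b,x$ primitive and
\begin{align*}
\Delta(y)&=y\otimes1+1\otimes y+b\otimes x,\\
\Delta(z)&=z\otimes1+1\otimes z+b\otimes y+(2h+\tfrac12b^2)\otimes x.
\end{align*}
It is not group scheme-theoretical.
\end{thm}

\begin{thm}[Theorem \ref{thm:families}]
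For every $n\geq5$ there is a connected Hopf algebra of dimension $p^n$ that is not group scheme-theoretical. If $p\geq5$ and $n\geq15$, there are infinitely many up to isomorphism.
\end{thm}

Thus Hopf algebras that do not come from group schemes in this sense occur just beyond the range of the existing lists. We do not obtain a classification in dimension $p^n$, and we leave the question open for $n\leq4$ and for $p=2$.

Our method is as follows. A graded commutative Frobenius algebra $A$ with Casimir element $t$ carries the braiding $\exp(t)\circ\mathrm{flip}$. We prove that its Nichols algebra has dimension $p^{\dim A}$. The main point is the existence of the relations of degree $p$, which we get from a parity argument. After a twist, this Nichols algebra can be bosonized to a connected Hopf algebra $H$. Up to a central summand, the classical limit of the double $D(H)$ is the current Lie algebra $\mathfrak{sl}_2\otimes A$. If $H$ were group scheme-theoretical, this Lie algebra would have a Lagrangian ideal, and that is impossible when $\dim A$ is odd.

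Several ideas come from earlier work. The criterion by Lagrangian subcategories is from \cite{DGNO}. The first semisimple complex Hopf algebras that are not group-theoretical were found by Nikshych \cite{N}, and there too the obstruction is a missing invariant Lagrangian. The passage from a quantum double to a Manin triple is due to Drinfeld \cite{D}. Our braiding is in the spirit of quantum current algebras \cite{ER}. For $A=\K[\varepsilon]/(\varepsilon^2)$ it is a twist of the braiding of the restricted Jordan plane \cite{CLW}; other Nichols algebras of non-diagonal type in characteristic $p$ appear in \cite{AAH}.

Section \ref{sec:pre} collects preliminaries. Section \ref{sec:nichols} constructs the Hopf algebras, and Section \ref{sec:double} bounds the triangular quotients of their doubles. The main results are proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:pre}

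\subsection*{Conventions}
We use Sweedler's notation, write $\tau$ for the flip and $\epsilon$ for counits. A tensor $X$ is often written $X'\otimes X''$, with summation understood. If $X^3=0$, we put $\exp X=1+X+X^2/2$.

\subsection{Nichols algebras and bosonizations}
We recall some standard facts from \cite[Sections 1--2]{AS}. Let $V$ be a Yetter--Drinfeld module over a Hopf algebra $K$, with braiding $c(v\otimes v')=v_{(-1)}\cdot v'\otimes v_{(0)}$. Let $c_i$ act on the factors $i,i+1$ of $V^{\otimes n}$. For $w\in S_n$, let $c_w$ be the product of the $c_i$ along a reduced expression of $w$, and put $\Omega_n=\sum_{w\in S_n}c_w$. This operator is divisible by each $1+c_i$, both on the left and on the right. The Nichols algebra is
\[
\BN(V)=\bigoplus_{n\geq0}V^{\otimes n}/\ker\Omega_n .
\]
Its space of primitive elements is $V$. The component $\BN^n(V)\to V^{\otimes n}$ of its iterated coproduct is induced by $\Omega_n$.

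In the bosonization $\BN(V)\sharp K$ one has $kv=(k_{(1)}\cdot v)k_{(2)}$ and $\Delta(v)=v\otimes1+v_{(-1)}\otimes v_{(0)}$. The map $\id\otimes\epsilon:\BN(V)\sharp K\to\BN(V)$ is a coalgebra map.

\subsection{The Drinfeld double}
Let $H$ be a finite-dimensional Hopf algebra. Its double $D(H)$ is generated by the Hopf subalgebras $H$ and $H^{*\mathrm{cop}}$, subject to
\begin{equation}\label{eq:double}
\langle\phi_{(1)},x_{(2)}\rangle\,x_{(1)}\phi_{(2)}=\langle\phi_{(2)},x_{(1)}\rangle\,\phi_{(1)}x_{(2)},\qquad x\in H,\ \phi\in H^*.
\end{equation}
Here $\phi_{(1)}\otimes\phi_{(2)}$ is the coproduct of $H^*$. The canonical element $R\in H\otimes H^*$ is an $R$-matrix, and $\Rep D(H)$ is the center of $\Rep H$ \cite{EGNO,M}. A \emph{triangular quotient} of $D(H)$ is a quotient Hopf algebra $T$ such that $R_{21}R$ maps to $1$ in $T\otimes T$.

\subsection{Group scheme-theoretical Hopf algebras}
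Let $\Gamma$ be a finite group scheme and $\omega$ a normalized $3$-cocycle on $\Gamma$ with values in $\mathbb G_m$. Then $\Coh(\Gamma,\omega)$ is the tensor category of finite-dimensional $\mathcal O(\Gamma)$-modules with associator $\omega$.

\begin{defi}\cite{G}
A finite-dimensional Hopf algebra $H$ is group scheme-theoretical if $\Rep H$ is Morita equivalent to some $\Coh(\Gamma,\omega)$, that is, dual to it with respect to an indecomposable exact module category.
\end{defi}

The following is the easy direction of the criterion of \cite{DGNO}, in the setting of group schemes.

\begin{pro}\label{pro:criterion}
If $H$ is group scheme-theoretical, then $D(H)$ has a triangular quotient of dimension $\dim H$.
\end{pro}
\begin{proof}
Morita equivalent finite tensor categories have the same Frobenius--Perron dimension, and their centers are braided equivalent, up to reversal of the braiding \cite[Sections 7.16 and 8.5]{EGNO}. In particular $\dim\mathcal O(\Gamma)=\dim H$.

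Consider the objects of the center of $\Coh(\Gamma,\omega)$ whose underlying $\mathcal O(\Gamma)$-module $M$ is trivial. They form a tensor subcategory closed under subquotients. Since $\omega$ is normalized and $\mathcal O(\Gamma)$ is commutative, the half-braidings on such an $M$ are exactly the maps $m\otimes v\mapsto m_{(1)}v\otimes m_{(0)}$ given by $\mathcal O(\Gamma)$-comodule structures on $M$. So this subcategory is $\Rep\Gamma$, and its braiding is the flip.

Hence $\Rep D(H)$ has a symmetric tensor subcategory of Frobenius--Perron dimension $\dim H$ that is closed under subquotients. By Tannaka reconstruction it is $\Rep T$ for a quotient Hopf algebra $T$ of dimension $\dim H$. Symmetry means that $T$ is a triangular quotient.
\end{proof}

\subsection{Filtrations and primitive elements}
Let $\phi$ be a linear map between finite-dimensional graded spaces. We say that $\phi$ has \emph{leading term} $\phi_0$ if $\phi_0$ preserves degrees and $\phi-\phi_0$ strictly raises them. The \emph{lowest term} of a nonzero vector is its nonzero component of least degree.

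\begin{lem}\label{lem:leading}
If $\phi$ has leading term $\phi_0$, then $\rk\phi\geq\rk\phi_0$. Equality holds if and only if every nonzero homogeneous element of $\ker\phi_0$ is the lowest term of an element of $\ker\phi$.
\end{lem}
\begin{proof}
The lowest terms of the elements of $\ker\phi$ span a graded subspace of $\ker\phi_0$ of dimension $\dim\ker\phi$. Every nonzero homogeneous element of this subspace is itself such a lowest term.
\end{proof}

\begin{lem}\label{lem:MM}
Let $B$ be a bialgebra generated by a finite-dimensional restricted Lie algebra $\fq$ of primitive elements. Then $\dim B=p^{\dim\fq}$.
\end{lem}
\begin{proof}
The restricted enveloping algebra $u(\fq)$ is connected and its space of primitive elements is $\fq$. The surjection $u(\fq)\to B$ is therefore injective by the Heyneman--Radford theorem \cite[Theorem 5.3.1]{M}.
\end{proof}

\section{The Nichols algebra of a Frobenius algebra}\label{sec:nichols}

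Let $A=\bigoplus_{i=0}^sA_i$ be a finite-dimensional commutative graded algebra with $A_0=\K$ and $0<s<p$. Let $\lambda:A\to\K$ be a linear form that vanishes on $A_i$ for $i<s$ and such that the pairing $\lambda(ab)$ is nondegenerate. Choose a homogeneous basis $(a_\alpha)$ of $A$, with dual basis $(a^\alpha)$, and put
\[
t=\sum_\alpha a_\alpha\otimes a^\alpha .
\]
This element is symmetric and homogeneous of degree $s$, and $(a\otimes1)t=(1\otimes a)t$ for all $a\in A$.

A product of three elements of degree $s$ in $A\otimes A$ is zero. So $\exp$ is defined on such elements and turns sums into products. We let elements of $A^{\otimes n}$ act on $A^{\otimes n}$ by multiplication, and we let $w\in S_n$ act by moving the $i$th factor to position $w(i)$.

\subsection{The rank of the quantum symmetrizer}
Put $N_n=\sum_{w\in S_n}w$. It factors through the symmetric power $S^n(A)$, and sends the monomial $\prod a_\alpha^{m_\alpha}$ to $\prod m_\alpha!$ times the corresponding orbit sum. This has two consequences:
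\begin{itemize}
\item[(a)] $\bigoplus_n\ker N_n$ is the ideal of $T(A)$ generated by the commutators and the elements $a_\alpha^{\otimes p}$;
\item[(b)] the cokernel of $N_p:S^p(A)\to(A^{\otimes p})^{S_p}$ has the basis $a_\alpha^{\otimes p}$, and so lies in the degrees $0,p,\dots,sp$.
\end{itemize}

\begin{pro}\label{pro:rank}
Let $r\in A\otimes A$ be homogeneous of degree $s$ with $r+\tau(r)=2t$. For the braiding $c=\exp(r)\tau$ on $A$, the operator $\Omega_n$ has leading term $N_n$, and $\rk\Omega_n=\rk N_n$ for all $n$. In particular $\dim\BN(A,c)=p^{\dim A}$.
\end{pro}
\begin{proof}
The braid relation holds because $A$ is commutative, and the claim on leading terms is clear.

\textbf{Step 1.} We reduce to $r=t$. The element $j=r-t$ is antisymmetric. Put $J=\prod_{i<k}\exp(j_{ik}/2)\in A^{\otimes n}$. Then $\tau_iJ^{-1}=J^{-1}\exp(j_{i,i+1})\tau_i$, so
\begin{equation}\label{eq:twist}
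J\exp(t_{i,i+1})\tau_iJ^{-1}=\exp(r_{i,i+1})\tau_i .
\end{equation}
Hence the symmetrizers for $r$ and for $t$ are conjugate. From now on $r=t$.

\textbf{Step 2.} We have $t(a\otimes b)=t(ab\otimes1)=t(b\otimes a)$, and this tensor is symmetric. So $t\tau=t=\tau t$ as operators, and $1+c=1+\tau+t+t^2/2$ is unchanged by composition with $\tau$ on either side. Since $\Omega_n$ is divisible by $1+c_i$ on both sides,
\begin{equation}\label{eq:sym}
w\Omega_n=\Omega_n=\Omega_nw\qquad(w\in S_n).
\end{equation}

\textbf{Step 3.} By induction on the length of $w$,
\[
c_w=w\prod_{i<k,\ w(i)>w(k)}\exp(t_{ik}).
\]
The element $E=\prod_{i<k}\exp(-t_{ik}/2)\in A^{\otimes p}$ is invertible and $S_p$-invariant. Put
\[
\Omega'=\Omega_pE=\sum_{w\in S_p}w\prod_{i<k}\exp\bigl(\sigma_{ik}(w)\,t_{ik}/2\bigr),
\]
where $\sigma_{ik}(w)$ is the sign of $w(i)-w(k)$. Write $\Omega'=\sum_{l\geq0}\Omega'_l$, where $\Omega'_l$ raises degrees by $ls$. Let $w_0$ be the longest element of $S_p$. Replacing $w$ by $w_0w$ changes all the signs $\sigma_{ik}$, so $w_0\Omega'_l=(-1)^l\Omega'_l$. On the other hand, $w_0\Omega'_l=\Omega'_l$ by \eqref{eq:sym}. Thus $\Omega'_l=0$ for odd $l$. Consequently $\Omega'$ induces a map
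\[
S^p(A)\longrightarrow(A^{\otimes p})^{S_p}
\]
that has leading term $N_p$ and preserves degrees modulo $2s$.

\textbf{Step 4.} Let $a_\alpha$ have degree $i$. Suppose that $v\in S^p(A)$ has lowest term $a_\alpha^{\otimes p}$, and that all its components have degree congruent to $pi$ modulo $2s$. If $\Omega'v\neq0$, its lowest term has a degree $d>pi$ with $d\equiv pi\pmod{2s}$. As $p$ is prime to $2s$, the numbers $0,p,\dots,sp$ are distinct modulo $2s$, so $d$ is not among them. By (b), the lowest term of $\Omega'v$ equals $N_pv'$ for some $v'$ of degree $d$. Replacing $v$ by $v-v'$ increases $d$. Starting from $v=a_\alpha^{\otimes p}$, we reach an element of $\ker\Omega'$ after finitely many steps. Lifting it to $A^{\otimes p}$ and multiplying by $E$, we obtain an element of $\ker\Omega_p$ with lowest term $a_\alpha^{\otimes p}$.

\textbf{Step 5.} The lowest terms of the elements of the spaces $\ker\Omega_n$ span an ideal of $T(A)$. It contains the commutators by \eqref{eq:sym}, and the $a_\alpha^{\otimes p}$ by Step 4. By (a) it contains every $\ker N_n$. Now apply Lemma \ref{lem:leading}.
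\end{proof}

\subsection{The connected Hopf algebras $H(\D)$}

\begin{defi}
A Frobenius datum $\D$ consists of a pair $(A,\lambda)$ as above and, for $0\leq i\leq m$, integers $0\leq d_i\leq s/2$ and elements $u_i\in A_{d_i}$, $v_i\in A_{s-d_i}$, such that
\[
u_0=1,\qquad u_i^p=0\ \ (i>0),\qquad \sum_{i=0}^m(u_i\otimes v_i+v_i\otimes u_i)=2t .
\]
\end{defi}

\begin{rmk}\label{rmk:standard}
Every pair $(A,\lambda)$ has a standard datum. Let the $u_i$ be the $a_\alpha$ of degree at most $s/2$, with $u_0=1$. For $u_i=a_\alpha$ take $v_i=2a^\alpha$ if $d_i<s/2$, and $v_i=a^\alpha$ if $d_i=s/2$. One can then increase $m$ at will by adding indices with $u_i=v_i=0$.
\end{rmk}

Given $\D$, let
\[
K=\K[h_0,\dots,h_m]/(h_0^p-h_0,\,h_1^p,\dots,h_m^p)
\]
with all $h_i$ primitive. Let $\rho:K\to A$ be the algebra map $h_i\mapsto u_i$. A product of three of the $v_i$ is zero, so we can define
\[
G=\exp\Bigl(\sum_ih_i\otimes v_i\Bigr)\in K\otimes A,
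\]
and $(\Delta\otimes\id)G=G_{13}G_{23}$. Let $V=\{e_a\mid a\in A\}$ be a copy of $A$, with action and coaction
\[
k\cdot e_a=e_{\rho(k)a},\qquad \delta(e_a)=G'\otimes e_{G''a}.
\]
These commute, and $K$ is commutative and cocommutative. So $V$ is a Yetter--Drinfeld module over $K$. Its braiding is $\exp(r)\tau$ with $r=\sum_iu_i\otimes v_i$.

\begin{cor}\label{cor:H}
$H(\D):=\BN(V)\sharp K$ is a connected Hopf algebra of dimension $p^{\dim A+m+1}$.
\end{cor}
\begin{proof}
The dimension is given by Proposition \ref{pro:rank}. The Hopf algebra $H(\D)$ is graded by the length of words in $V$, with component $K$ in length zero. Its coradical is therefore that of $K$, which is $\K$.
\end{proof}

\section{Triangular quotients of the double}\label{sec:double}

Fix a Frobenius datum $\D$, and write $H=H(\D)$ and $D=D(H)$.

\subsection{Generators and relations}
We regard $K^*$ as the Hopf subalgebra of $H^*$ of functionals that vanish in positive length. Let $g\in K^*$ be the character with $g(h_j)=\delta_{0j}$, and put $\xi_0=g-1$. For $i>0$ let $\xi_i\in K^*$ be the primitive element with $\xi_i(h_j)=\delta_{ij}$. Then $K^*=\K[\xi_0,\dots,\xi_m]/(\xi_0^p,\dots,\xi_m^p)$, and the canonical element of $K\otimes K^*$ is
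\begin{equation}\label{eq:RK}
R_K=\Bigl(\sum_{n<p}\binom{h_0}{n}\otimes\xi_0^n\Bigr)\prod_{i>0}\ \sum_{n<p}\frac{h_i^n\otimes\xi_i^n}{n!}.
\end{equation}
Put $P=(\rho\otimes\id)R_K\in A\otimes K^*$.

For $b\in A$ define $f_b\in H^*$ by $f_b(e_ak)=\lambda(ab)\epsilon(k)$, and by zero outside length one. The facts recalled in Section \ref{sec:pre} give, for $\kappa\in K^*$,
\begin{equation}\label{eq:pairing}
\langle f_{b_1}\cdots f_{b_n}\kappa,\ e_{a_1}\cdots e_{a_n}k\rangle
=\kappa(k)\,\lambda^{\otimes n}\bigl((b_1\otimes\cdots\otimes b_n)\,\Omega_n(a_1\otimes\cdots\otimes a_n)\bigr).
\end{equation}
Hence $H^*$ is generated by the $f_b$ and $K^*$, and $D$ is generated by the $e_a,f_a,h_i,\xi_i$. The coproducts in $H$ and $H^*$ are
\begin{equation}\label{eq:coproducts}
\Delta(e_a)=e_a\otimes1+G'\otimes e_{G''a},\qquad
\Delta(f_a)=f_a\otimes1+P''\otimes f_{P'a}.
\end{equation}

\begin{lem}\label{lem:relations}
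Put $g_0=g$, and $g_i=1$ for $i>0$. In $D$ the elements $h_i,\xi_j$ commute with each other, and
\begin{gather*}
[h_i,e_a]=e_{u_ia},\qquad [h_i,f_a]=-f_{u_ia},\\
[\xi_i,e_a]=-e_{v_ia}\,g_i,\qquad [\xi_i,f_a]=f_{v_ia}\,g_i,\\
[e_a,f_b]=\lambda(P'ab)P''-\lambda(G''ab)G'.
\end{gather*}
\end{lem}
\begin{proof}
The first claim follows from \eqref{eq:double}, since $K$ is commutative and cocommutative. The formula for $[h_i,e_a]$ holds in $H$. Let $\kappa\in K^*$. Evaluating on $e_bk$ gives
\[
\kappa f_a=\kappa_{(1)}(G')f_{G''a}\kappa_{(2)}
\]
in $H^*$. Substituting \eqref{eq:coproducts} into \eqref{eq:double} gives
\begin{gather*}
h_if_a+f_{u_ia}=f_ah_i,\qquad e_a\kappa=\kappa_{(2)}(G')\kappa_{(1)}e_{G''a},\\
e_af_b+\lambda(G''ab)G'=\lambda(P'ab)P''+f_be_a.
\end{gather*}
It remains to note that $\xi_i(G')G''=v_i$ for $i>0$, that $g(G')G''=1+v_0$, and that $v_0^2=0$.
\end{proof}

\subsection{A filtration of the double}
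For homogeneous $a\in A$, assign degrees to the generators by
\[
\deg e_a=\deg f_a=\deg a,\qquad \deg h_i=d_i,\qquad \deg\xi_i=s-d_i.
\]
Let $F^dD$ be the span of the words in these generators of degree at least $d$. This is a decreasing algebra filtration with $F^0D=D$. We filter tensor products by total degree. By the definition of $G$ and by \eqref{eq:RK}, modulo terms of total degree at least $2s$ we have
\begin{equation}\label{eq:GP}
G\equiv1+\sum_ih_i\otimes v_i,\qquad P\equiv1+\sum_iu_i\otimes\xi_i,\qquad R_K\equiv1+\sum_ih_i\otimes\xi_i .
\end{equation}

\begin{lem}\label{lem:filtration}
Let $a,b\in A$ be homogeneous.
\begin{itemize}
\item[(1)] $F^dD=0$ for large $d$.
\item[(2)] A generator $X$ of degree $d$ satisfies $\Delta(X)\equiv X\otimes1+1\otimes X$ modulo $F^{d+1}(D\otimes D)$.
\item[(3)] $[e_a,e_b]$ and $[f_a,f_b]$ lie in $F^{\deg a+\deg b+1}D$, and $e_a^p$ and $f_a^p$ lie in $F^{p\deg a+1}D$.
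\item[(4)] Modulo $F^{s+1}(D\otimes D)$,
\[
R\equiv1+\sum_\alpha e_{a_\alpha}\otimes f_{a^\alpha}+\sum_ih_i\otimes\xi_i .
\]
\end{itemize}
\end{lem}
\begin{proof}
(1) In each relation of Lemma \ref{lem:relations}, the right side has degree at least that of the left side. For the last relation this follows from \eqref{eq:GP}, because the constant terms of $P$ and $G$ cancel and $\lambda$ is supported in degree $s$. Using these relations, and induction on the number of letters $e$ and $f$, we see that $F^dD$ is spanned by words of degree at least $d$ of the form
\[
e_{a_1}\cdots e_{a_n}\,f_{b_1}\cdots f_{b_l}\cdot(\text{a monomial in the }h_i,\xi_i).
\]
Such a word is zero if $n$ or $l$ is large. All the $h_i$ and $\xi_i$ of positive degree are nilpotent. So the nonzero words of this form have bounded degree.

(2) This follows from \eqref{eq:coproducts}, \eqref{eq:GP} and $\Delta(\xi_0)=\xi_0\otimes1+1\otimes\xi_0+\xi_0\otimes\xi_0$.

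(3) The relations of length $n$ among the $e_a$ form the space $\ker\Omega_n$. By \eqref{eq:pairing}, those among the $f_a$ form the kernel of the adjoint of $\Omega_n$ for the pairing given by $\lambda^{\otimes n}$. Multiplication operators are self-adjoint, and the adjoint of $w$ is $w^{-1}$. So by Proposition \ref{pro:rank}, both operators have leading term $N_n$ and rank $\rk N_n$. By Lemma \ref{lem:leading}, the tensors $a\otimes b-b\otimes a$ and $a^{\otimes p}$, when nonzero, are lowest terms of relations in both cases.

(4) By \eqref{eq:pairing}, $R=(\sum_{n\geq0}R_n)R_K$, where $R_n$ is the canonical element of $\BN^n(V)\otimes\BN^n(V)^*$. Here $R_0=1$ and $R_1=\sum_\alpha e_{a_\alpha}\otimes f_{a^\alpha}$. By \eqref{eq:GP}, it suffices to show that $R_n\in F^{ns}(D\otimes D)$.

Let $M$ be a graded complement of $\ker N_n$ in $A^{\otimes n}$. The symmetric form $\beta(v',v)=\lambda^{\otimes n}(v'N_nv)$ has radical $\ker N_n$, so it is nondegenerate on $M$. Its canonical element $C\in M\otimes M$ has degree $ns$. Define $U:M\to M$ by $\beta(v',Uv)=\lambda^{\otimes n}(v'\Omega_nv)$. Then $U$ has leading term $\id$, so it is invertible and $U^{-1}$ does not lower degrees. Since $\dim M=\dim\BN^n(V)$, the space $M$ maps isomorphically onto $\BN^n(V)$ and onto $\BN^n(V)^*$. Thus $R_n$ is the image of $(U^{-1}\otimes\id)C$, whose components have degree at least $ns$.
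\end{proof}

\subsection{The dimension of a triangular quotient}

\begin{thm}\label{thm:triangular}
Assume that $\dim A$ is odd. Then every triangular quotient $T$ of $D(H(\D))$ satisfies $\dim T<\dim H(\D)$. Consequently $H(\D)$ is not group scheme-theoretical.
\end{thm}
\begin{proof}
Give $T$ the image of the filtration $F$. By Lemma \ref{lem:filtration}(1) and (2), $\gr T$ is a bialgebra of dimension $\dim T$. For a generator $X$ of degree $d$, let $\bar X$ be its class in $\gr^dT$, and extend $a\mapsto\bar e_a$ and $a\mapsto\bar f_a$ linearly. These classes are primitive and generate $\gr T$. Put
\[
\fq_+=\{\bar e_a\mid a\in A\},\qquad \fq_-=\{\bar f_a\mid a\in A\},\qquad \fq_0=\sum_i(\K\bar h_i+\K\bar\xi_i).
\]
By Lemma \ref{lem:relations} and \eqref{eq:GP}, $\fq_0$ is abelian and
\begin{gather*}
[\bar h_i,\bar e_a]=\bar e_{u_ia},\quad [\bar h_i,\bar f_a]=-\bar f_{u_ia},\quad
[\bar\xi_i,\bar e_a]=-\bar e_{v_ia},\quad [\bar\xi_i,\bar f_a]=\bar f_{v_ia},\\
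[\bar e_a,\bar f_b]=\eta(ab),\qquad\text{where}\quad \eta(a)=\sum_i\bigl(\lambda(u_ia)\bar\xi_i-\lambda(v_ia)\bar h_i\bigr).
\end{gather*}
By Lemma \ref{lem:filtration}(3), $\fq_+$ and $\fq_-$ are abelian with zero $p$th powers. Also $\bar h_0^p=\bar h_0$, and the other $\bar h_i$ and all the $\bar\xi_i$ have zero $p$th power. Hence $\fq=\fq_++\fq_0+\fq_-$ is a restricted Lie algebra. By Lemma \ref{lem:MM},
\begin{equation}\label{eq:dimT}
\log_p\dim T=\dim\fq\leq\dim\fq_++\dim\fq_0+\dim\fq_- .
\end{equation}
The sum is in fact direct, since $\ad\bar h_0$ acts on the summands by $1,0,-1$.

We claim that $\dim\fq_+=\dim\fq_-$. The identity $\sum_i(u_i\otimes v_i+v_i\otimes u_i)=2t$ gives
\[
[\eta(a),\bar e_1]=-2\bar e_a,\qquad [\eta(a),\bar f_1]=2\bar f_a .
\]
As $\eta(a)=[\bar e_a,\bar f_1]=[\bar e_1,\bar f_a]$, the conditions $\bar e_a=0$, $\eta(a)=0$ and $\bar f_a=0$ are equivalent. This proves the claim.

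Now $R_{21}R=1$ in $T\otimes T$. By Lemma \ref{lem:filtration}(4), the part of degree $s$ of this equation is an identity in $\fq\otimes\fq$. Its components in $\fq_+\otimes\fq_-$ and $\fq_0\otimes\fq_0$ read
\[
\sum_\alpha\bar e_{a_\alpha}\otimes\bar f_{a^\alpha}=0,\qquad
\sum_{i=0}^m(\bar h_i\otimes\bar\xi_i+\bar\xi_i\otimes\bar h_i)=0 .
\]
If $\sum_{j=1}^NX_j\otimes Y_j=0$, then the dimensions of the spans of the $X_j$ and of the $Y_j$ add up to at most $N$. Therefore
\[
\dim\fq_++\dim\fq_-\leq\dim A,\qquad \dim\fq_0\leq m+1 .
\]
The left side of the first inequality is even and the right side is odd, so that inequality is strict. By \eqref{eq:dimT}, $\dim T\leq p^{\dim A+m}<\dim H(\D)$. The last assertion follows from Proposition \ref{pro:criterion}.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{The Hopf algebra of dimension $p^5$}
Let $A=\K[\varepsilon]/(\varepsilon^3)$ with $\deg\varepsilon=1$, and let $\lambda$ be the coefficient of $\varepsilon^2$. Then $s=2<p$, and the standard datum $\D_5$ is
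\[
u_0=1,\qquad v_0=2\varepsilon^2,\qquad u_1=v_1=\varepsilon .
\]

\begin{thm}\label{thm:p5}
$H(\D_5)$ is a connected Hopf algebra of dimension $p^5$ that is not group scheme-theoretical. It has the presentation given in Theorem \ref{thm:A}.
\end{thm}
\begin{proof}
The first sentence follows from Corollary \ref{cor:H} and Theorem \ref{thm:triangular}. Put
\[
h=h_0,\quad b=h_1,\quad x=e_{\varepsilon^2},\quad y=e_\varepsilon,\quad z=e_1 .
\]
The coproducts, and the relations that involve $h$ or $b$, are immediate from the definitions. By Proposition \ref{pro:rank} and Lemma \ref{lem:leading}, the monomials $x^iy^jz^k$ with $0\leq i,j,k<p$ form a basis of $\BN(V)$.

By \eqref{eq:twist} and \eqref{eq:sym}, $\ker\Omega_2$ contains the products of the antisymmetric tensors with $J=(1-\varepsilon^2/2)\otimes(1+\varepsilon^2/2)$. Up to a symmetric unit, $J$ equals $1\otimes(1+\varepsilon^2)$. This gives the relations
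\[
yx=xy,\qquad zx=x(z+x),\qquad zy=y(z+x).
\]

The element $x^p$ is primitive. The three summands of $\Delta(y)$ commute with their pairwise commutators, and $b^p=0$. So $y^p$ is primitive too, by Jacobson's formula. Since $\BN(V)$ has no primitive elements of length $p$, we get $x^p=y^p=0$.

It remains to compute $z^p$. Write the component of the braided coproduct of $v\in\BN(V)$ in $\BN(V)\otimes V$ as $\partial_xv\otimes x+\partial_yv\otimes y+\partial_zv\otimes z$. From the coaction on $V$ we find
\begin{align*}
\partial_z(vv')&=(\partial_zv)v'+v\,\partial_zv',\\
\partial_y(vv')&=(\partial_yv)v'+v\,\partial_yv'+(\partial_zv)[b,v'].
\end{align*}
Thus $\partial_z(z^p)=0$, so $z^p$ is a linear combination of the basis elements $x^{p-j}y^j$ with $0<j<p$. Using $\binom{p-2}{l}\equiv(-1)^l(l+1)$ modulo $p$ and $(\ad z)^l(y)=l!\,x^ly$, we get
\[
\partial_y(z^p)=\sum_{l=0}^{p-2}(l+1)\,z^lyz^{p-2-l}=-(\ad z)^{p-2}(y)=-x^{p-2}y .
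\]
Since $\partial_y(x^{p-j}y^j)=jx^{p-j}y^{j-1}$, it follows that $z^p=-\frac12x^{p-2}y^2$.

So all the relations of Theorem \ref{thm:A} hold in $H(\D_5)$. The algebra that they define is spanned by the $p^5$ monomials $x^iy^jz^kb^lh^n$ with exponents less than $p$. Hence they are defining relations.
\end{proof}

\begin{rmk}
The dual of $H(\D_5)$ is a local Hopf algebra of dimension $p^5$ that is not group scheme-theoretical.
\end{rmk}

\subsection{Hopf algebras of dimension $p^n$}

\begin{lem}\label{lem:invariant}
If the $u_i$ generate $A$, then the Hopf algebra $H(\D)$ determines the algebra $A$ up to isomorphism.
\end{lem}
\begin{proof}
Let $I$ be the ideal of $H(\D)$ generated by the commutators. Since $K$ is commutative and $e_a=[h_0,e_a]$, it is the part of positive length, and $I/I^2\cong V\otimes K$. Under the adjoint action on $I/I^2$, the $e_a$ act by zero and $k\in K$ sends $e_ak'$ to $e_{\rho(k)a}k'$. So the image of $H(\D)$ in $\operatorname{End}(I/I^2)$ is isomorphic to $\rho(K)=A$.
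\end{proof}

\begin{thm}\label{thm:families}
For every $n\geq5$ there is a connected Hopf algebra of dimension $p^n$ that is not group scheme-theoretical. If $p\geq5$ and $n\geq15$, there are infinitely many up to isomorphism.
\end{thm}
\begin{proof}
For the first assertion, add $n-5$ indices to $\D_5$ as in Remark \ref{rmk:standard}, and apply Corollary \ref{cor:H} and Theorem \ref{thm:triangular}.

For the second, let $A=\K[X,Y]/(F_1,F_2)$ with $F_1,F_2$ coprime cubic forms. This complete intersection is a graded Frobenius algebra with Hilbert function $(1,2,3,2,1)$. So $s=4<p$ and $\dim A=9$ is odd. The standard datum has $m+1=6$, and its $u_i$ generate $A$. After adding $n-15$ indices we obtain a connected Hopf algebra of dimension $p^n$ that is not group scheme-theoretical.

An isomorphism between two such local algebras $A$ induces one between their associated graded algebras. So the pencils $\langle F_1,F_2\rangle$ of isomorphic algebras lie in the same orbit of $PGL_2$. The pencils form a dense open subset of a Grassmannian of dimension $4$, whereas $\dim PGL_2=3$. Hence there are infinitely many isomorphism classes of algebras $A$, and Lemma \ref{lem:invariant} finishes the proof.
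\end{proof}

\begin{thebibliography}{99}
\bibitem{AAH} N. Andruskiewitsch, I. Angiono and I. Heckenberger, \emph{Examples of finite-dimensional pointed Hopf algebras in positive characteristic}, arXiv:1905.03074.
\bibitem{AS} N. Andruskiewitsch and H.-J. Schneider, \emph{Pointed Hopf algebras}, in: New directions in Hopf algebras, MSRI Publ. \textbf{43}, Cambridge Univ. Press, 2002, 1--68.
\bibitem{CLW} C. Cibils, A. Lauve and S. Witherspoon, \emph{Hopf quivers and Nichols algebras in positive characteristic}, Proc. Amer. Math. Soc. \textbf{137} (2009), 4029--4041.
\bibitem{D} V. Drinfeld, \emph{Quantum groups}, Proc. ICM (Berkeley, 1986), Amer. Math. Soc., 1987, 798--820.
\bibitem{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Group-theoretical properties of nilpotent modular categories}, arXiv:0704.0195.
\bibitem{ER} B. Enriquez and V. Rubtsov, \emph{Quasi-Hopf algebras associated with $\mathfrak{sl}_2$ and complex curves}, Israel J. Math. \textbf{112} (1999), 61--108.
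\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. \textbf{205}, Amer. Math. Soc., 2015.
\bibitem{G} S. Gelaki, \emph{Module categories over affine group schemes}, Quantum Topol. \textbf{6} (2015), 1--37.
\bibitem{GS} S. Gelaki and G. Sanmarco, \emph{On finite group scheme-theoretical categories, I}, arXiv:2306.10205.
\bibitem{M} S. Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS \textbf{82}, Amer. Math. Soc., 1993.
\bibitem{NgW} S.-H. Ng and X. Wang, \emph{On Hopf algebras of dimension $p^n$ in characteristic $p$}, arXiv:2308.10471.
\bibitem{NWW1} V. C. Nguyen, L. Wang and X. Wang, \emph{Classification of connected Hopf algebras of dimension $p^3$ I}, J. Algebra \textbf{424} (2015), 473--505.
\bibitem{NWW2} V. C. Nguyen, L. Wang and X. Wang, \emph{Primitive deformations of quantum $p$-groups}, Algebr. Represent. Theory \textbf{22} (2019), 837--865.
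\bibitem{NW} V. C. Nguyen and X. Wang, \emph{Pointed $p^3$-dimensional Hopf algebras in positive characteristic}, Algebra Colloq. \textbf{25} (2018), 399--436.
\bibitem{N} D. Nikshych, \emph{Non-group-theoretical semisimple Hopf algebras from group actions on fusion categories}, Selecta Math. \textbf{14} (2008), 145--161.
\bibitem{Sch} P. Schauenburg, \emph{Hopf bimodules, coquasibialgebras, and an exact sequence of Kac}, Adv. Math. \textbf{165} (2002), 194--263.
\bibitem{WW} L. Wang and X. Wang, \emph{Classification of pointed Hopf algebras of dimension $p^2$ over any algebraically closed field}, Algebr. Represent. Theory \textbf{17} (2014), 1267--1276.
\bibitem{W1} X. Wang, \emph{Connected Hopf algebras of dimension $p^2$}, J. Algebra \textbf{391} (2013), 93--113.
\bibitem{X17} R. Xiong, \emph{Pointed Hopf algebras of dimension $p^2q$ in characteristic $p$}, arXiv:1705.00339.
\bibitem{X26a} R. Xiong, \emph{A $q$-Weyl freeness principle for Nichols algebras and pointed Hopf algebras of square-free dimension}, arXiv:2609.29853.
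\bibitem{X26b} R. Xiong, \emph{Pre-Nichols algebras and generation of pointed Hopf algebras in positive characteristic}, arXiv:2610.25242.
\end{thebibliography}

\end{document}
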